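\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\iv}{\operatorname{iv}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

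\begin{document}
\title[Regularity of powers of weak quadratic sequences]{Regularity of powers of weak quadratic sequences with applications to forests and unicyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the regularity bound of Jayanthan, Kumar and Sarkar for powers of quadratic sequences to a strictly larger class of sequences, which contains the edge binomials of every forest. From this we deduce that $\reg(S/J_G^s)=2(s-1)+\reg(S/J_G)$ for every forest $G$ with an edge and every $s\geq 1$, and we answer a question of these authors about trees. We also give a combinatorial formula for $\reg(S/J_G^s)$, $s\geq2$, for every unicyclic graph whose cycle has a vertex of degree two, and a similar formula for parity binomial edge ideals.
\end{abstract}
\keywords{Quadratic sequence, Related ideal, Binomial edge ideal, Castelnuovo-Mumford regularity, Forest}
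\maketitle

\section{Introduction}
Raghavan defined quadratic sequences in \cite{Rag}, extending Huneke's $d$-sequences, \cite{Hun}. He showed that if $U$ is generated by such a sequence, then $R/U^s$ is filtered by cyclic modules whose annihilators come from a fixed list of \emph{related ideals}. Jayanthan, Kumar and Sarkar derived from this an upper bound for $\reg(R/U^s)$, \cite[Theorem 2.8]{JKS}. In this paper we introduce \emph{weak quadratic sequences} and prove that the filtration and the bound hold for them, Theorem \ref{filtration}. Every homogeneous quadratic sequence is weak quadratic, Proposition \ref{quadratic}, and the converse is false, Example \ref{claws}.

The larger class is designed for binomial edge ideals. Given a simple graph $G$ on $[n]$ and a field $\K$, put $S=\K[x_i,y_i:i\in[n]]$. The binomial edge ideal $J_G$ of \cite{HHHKR,Oht} is generated by the binomials $f_{ij}=x_iy_j-x_jy_i$, $\{i,j\}\in E(G)$. The parity binomial edge ideal $\I_G$ of \cite{KSW} is generated by the binomials $x_ix_j-y_iy_j$, $\{i,j\}\in E(G)$. The regularity of their powers is eventually linear by \cite{CHT,Kod}, but the linear function has been found for few graphs.

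Stars, cycles and balloon graphs were settled in \cite{JKS}. For trees and unicyclic graphs with $J_G$ an almost complete intersection, \cite[Theorem 1.1]{JKS} determines $\reg(S/J_G^s)$ up to an error of one, and Shen and Zhu removed the error for $s\geq 2$, \cite{SZ}. Amalore Nambi and Kumar treated the trees and unicyclic graphs whose edge binomials form a $d$-sequence, \cite{AK1,AK2}. Recently, Amalore Nambi and Selvaraja computed the depth of powers for forests with this property, \cite{AS}. All these graphs have at most three vertices of degree greater than two. In another direction, closed graphs were treated in \cite{ERT}.

Our results allow any number of such vertices. For a graph $H$, set
\[
\mu(H)=\#\{v:\deg_H(v)\geq2\}+\#\{\text{components of $H$ which are trees with an edge}\}.
\]
Let $\U$ be the class of graphs, connected or not, which have exactly one cycle and have a vertex of degree two on it. We call a graph with at most one cycle \emph{admissible} if it is a forest or at least two vertices of its cycle have degree $\geq3$. Put
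\[
r(G)=\max\{\mu(H):H\text{ is an admissible induced subgraph of }G\}.
\]

\begin{theorem}\label{main}
Let $G$ be a graph on $[n]$ with at least one edge and with $c$ components.
\begin{enumerate}
\item If $G$ is a forest, then for all $s\geq1$,
\[\reg(S/J_G^s)=2(s-1)+r(G)\quad\text{and}\quad\depth(S/J_G^s)=n+c.\]
\item If $G\in\U$, then $\reg(S/J_G^s)=2(s-1)+r(G)$ for all $s\geq2$.
\end{enumerate}
\end{theorem}

For $s=1$, the regularity in (1) was determined by Mascia and Rinaldo, \cite{MR} (see also \cite{LaC}), and the depth by Ene, Herzog and Hibi, \cite{EHH}. Let $\iv(G)$ denote the number of internal vertices of a tree $G$. It was asked in \cite[Question 3.9]{JKS} whether $\reg(S/J_G^s)\geq2s+\iv(G)-2$ always holds. We obtain the stronger bound $2s+\iv(G)-1$, Corollary \ref{lower}.

When $G$ is bipartite, $\I_G$ and $J_G$ differ by a change of variables, \cite[Corollary 6.2]{BMS}, so Theorem \ref{main} applies to $\I_G$. For the other graphs in $\U$ we prove:

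\begin{theorem}\label{parity}
Assume that $\operatorname{char}\K\neq2$, and let $G\in\U$ have odd girth. Then for all $s\geq1$,
\[\reg(S/\I_G^s)=2(s-1)+\max\{\mu(H):H\text{ is an induced subgraph of }G\}.\]
\end{theorem}

We do not treat unicyclic graphs outside $\U$. The formula of Theorem \ref{main} can fail for them, Remark \ref{net}.

\section{Regularity of powers of weak quadratic sequences}
Throughout this section, $R$ is a standard graded polynomial ring over $\K$ and $\{u_\lambda:\lambda\in\Lambda\}$ is a finite family of forms of degrees $d_\lambda>0$. We write $U_\Sigma=(u_\sigma:\sigma\in\Sigma)$ for $\Sigma\subseteq\Lambda$, $U=U_\Lambda$ and $d=\max d_\lambda$. The usual inequalities for regularity and depth in a short exact sequence are used without comment.

\begin{definition}\label{weak}
The family is a \emph{weak quadratic sequence} if there is a set $\F$ of pairs $(Q,\Sigma)$, where $\Sigma\subseteq\Lambda$ and $Q\supseteq U_\Sigma$ is a homogeneous ideal, with the following properties. The pair $(0,\emptyset)$ belongs to $\F$, and for each $(Q,\Sigma)\in\F$ with $\Sigma\neq\Lambda$ there are $\lambda\in\Lambda\setminus\Sigma$ and $\Theta\subseteq\Lambda$ such that
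\begin{enumerate}
\item $Q:u_\lambda=Q+(U_\Sigma:u_\lambda)$,
\item $u_\lambda U_\Theta\subseteq U_\Sigma U$,
\item $(Q+(u_\lambda),\Sigma\cup\{\lambda\})$ and $(Q:u_\lambda,\Theta)$ belong to $\F$.
\end{enumerate}
Once $\F$ is fixed, the ideals $V$ with $(V,\Lambda)\in\F$ are called the \emph{related ideals}.
\end{definition}

We compare this with \cite[Definitions 3.3 and 5.3]{Rag}. There $\Lambda$ is a poset, and one considers a poset ideal $\Sigma$ together with an element $\lambda$ which lies in $\Sigma$ or is minimal in $\Lambda\setminus\Sigma$. The family is a \emph{quadratic sequence} if for each such $(\Sigma,\lambda)$ there is a poset ideal $\Theta$ with
\[(U_\Sigma:u_\lambda)\cap U\subseteq U_\Theta\quad\text{and}\quad u_\lambda U_\Theta\subseteq U_\Sigma U.\]
The second inclusion forces equality in the first. Raghavan's related ideals are $U$ and the ideals $(U_\Sigma:u_\lambda)+U$.

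\begin{proposition}\label{quadratic}
A homogeneous quadratic sequence is weak quadratic, and $\F$ can be chosen so that every related ideal is related in the sense of Raghavan.
\end{proposition}
\begin{proof}
Let $\F$ consist of the pairs $(Q,\Sigma)$ such that $\Sigma$ is a poset ideal, $Q\cap U=U_\Sigma$, and $Q+U$ is one of Raghavan's related ideals. It contains $(0,\emptyset)$. Given a pair in $\F$ with $\Sigma\neq\Lambda$, take $\lambda$ minimal in $\Lambda\setminus\Sigma$ and $\Theta$ as above. From $Q\cap U=U_\Sigma$ we get $Q:u_\lambda=U_\Sigma:u_\lambda$. This gives (1) and shows that $(Q:u_\lambda,\Theta)\in\F$. Condition (2) holds by the choice of $\Theta$. Finally, $(Q+(u_\lambda))\cap U=U_{\Sigma\cup\{\lambda\}}$ by the modular law.
\end{proof}

Thus the next theorem contains \cite[Theorem 2.8]{JKS}. The recursion by sums and colons is Raghavan's. His argument relies on the equality $Q\cap U=U_\Sigma$, which we no longer have. We prove exactness by counting dimensions instead.

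\begin{theorem}\label{filtration}
Let $U$ be generated by a weak quadratic sequence and let $s\geq1$. Then $R/U^s$ has a finite graded filtration with factors $[R/V](-j)$, where $V$ is a related ideal and $0\leq j\leq d(s-1)$. In particular, with $V$ running over the related ideals,
\[\reg(R/U^s)\leq d(s-1)+\sup_V\reg(R/V)\quad\text{and}\quad\depth(R/U^s)\geq\min_V\depth(R/V).\]
\end{theorem}
\begin{proof}
Let $\G=\bigoplus_{t\geq0}U^t/U^{t+1}$, and let $u_\lambda^*$ be the class of $u_\lambda$ in $U/U^2$. For $(Q,\Sigma)\in\F$, put
\[\G(Q,\Sigma)=\G/(Q\G+(u_\sigma^*:\sigma\in\Sigma)).\]
A superscript will refer to the grading by $t$, and a subscript to the grading inherited from $R$. Note that $\G(Q,\Lambda)=\G^0(Q,\Lambda)=R/Q$.

Suppose that $\Sigma\neq\Lambda$, and choose $\lambda,\Theta$ as in Definition \ref{weak}. The image of $u_\lambda^*$ in $\G(Q,\Sigma)$ is annihilated by $Q$ and by $U_\Sigma:u_\lambda$, and so by $Q:u_\lambda$, in view of (1). By (2), it is also annihilated by $u_\theta^*$ for $\theta\in\Theta$. Since $U\G=0$, we obtain an exact sequence
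\begin{equation}\label{key}
\G(Q:u_\lambda,\Theta)(-d_\lambda)\xrightarrow{\ u_\lambda^*\ }\G(Q,\Sigma)\longrightarrow\G(Q+(u_\lambda),\Sigma\cup\{\lambda\})\longrightarrow0.
\end{equation}

We claim that $\dim_\K\G(Q,\Sigma)_j=\dim_\K(R/Q)_j$ for all pairs in $\F$ and all $j$. As $U_\Sigma\subseteq Q$, the ring $\G(Q,\Sigma)$ maps onto the $U$-adic associated graded ring of $R/Q$. This gives the inequality $\geq$. For the other one we use induction on $j$ and then on $|\Lambda\setminus\Sigma|$. The cases $j<0$ and $\Sigma=\Lambda$ are clear. Otherwise \eqref{key} gives
\[\dim_\K\G(Q,\Sigma)_j\leq\dim_\K(R/(Q:u_\lambda))_{j-d_\lambda}+\dim_\K(R/(Q+(u_\lambda)))_j=\dim_\K(R/Q)_j.\]
This proves the claim. It follows that dimensions add in \eqref{key}, so the first map there is injective.

That map raises $t$ by one. By induction on $t$ and then on $|\Lambda\setminus\Sigma|$, the module $\G^t(Q,\Sigma)$ has a finite filtration with factors $[R/V](-j)$, where $V$ is related and $j$ is a sum of $t$ of the degrees $d_\lambda$. Now apply this to $\G^t(0,\emptyset)=U^t/U^{t+1}$ for $0\leq t<s$.
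\end{proof}

Our applications use the following special case. For forms $u_1,\dots,u_m$ and $A\subseteq[i-1]$, set
\[I_i=(u_1,\dots,u_{i-1}):u_i,\qquad Q_{i,A}=(u_1,\dots,u_{i-1})+\sum_{j\in A}I_j.\]
We call the sequence \emph{additive} if $Q_{i,A}:u_i^2=Q_{i,A}+I_i$ for all $i\in[m]$ and $A\subseteq[i-1]$. For $A\subseteq[m]$ we write $V_A=Q_{m+1,A}=U+\sum_{j\in A}I_j$. The ideals $I_j$ play a similar role for symmetric algebras in the theory of $s$-sequences, \cite{HRT}.

\begin{corollary}\label{additive}
An additive sequence is weak quadratic, with related ideals $V_A$. The module $R/U^s$ has a filtration with exactly one factor $[R/V_{\operatorname{supp}\alpha}](-\deg u^\alpha)$ for each $\alpha\in\mathbb{N}^m$ with $|\alpha|<s$. It respects any multigrading for which the $u_i$ are homogeneous.
\end{corollary}
\begin{proof}
Write $Q=Q_{i,A}$. The inclusions $Q+I_i\subseteq Q:u_i\subseteq Q:u_i^2$ show that $Q:u_i=Q+I_i=(Q+I_i):u_i$. So we may take for $\F$ the pairs $(Q_{i,A},[i-1])$, $i\leq m+1$, and $(Q_{i,A}+I_i,[i-1])$, $i\leq m$, with $\lambda=i$ and $\Theta=[i-1]$. In the recursion \eqref{key}, one passes $\alpha_i$ times to the submodule at the index $i$, and then once to the quotient. Hence the factors of $U^t/U^{t+1}$ correspond to the vectors $\alpha$ with $|\alpha|=t$.
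\end{proof}

\section{Regularity of powers of binomial edge ideals}
In this section we prove Theorem \ref{main}. We abbreviate $\rho(G)=\reg(S/J_G)$ and $\m_v=(x_v,y_v)$, and we let $S$ denote the polynomial ring of whichever graph is under discussion. It is $\mathbb{Z}^n$-graded by $\deg x_v=\deg y_v=\varepsilon_v$. A vertex is \emph{simplicial} if its neighbors form a clique, possibly empty. The graph $G_v$ arises from $G$ by joining all pairs of neighbors of $v$, and $G+e$ by adding the edge $e$. We begin with the results that we take from the literature.

\begin{obs}\label{facts}
Let $G$ be any graph.
\begin{enumerate}
\item \cite[Sections 2 and 3]{HHHKR} The ideal $J_G$ is radical. Each minimal prime has the form $\sum_{v\in Y}\m_v+J_{H}$, where $H$ is obtained by completing the components of $G\setminus Y$, and $Y$ contains no simplicial vertex. So $x_v$ is regular on $S/J_G$ if $v$ is simplicial.
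\item \cite[Proposition 3.3]{JKS} If $H$ is an induced subgraph of $G$, then $\reg(S/J_H^s)\leq\reg(S/J_G^s)$ for all $s\geq 1$.
\item \cite[Lemma 4.8]{Oht} One has $J_G=J_{G_v}\cap(J_{G\setminus v}+\m_v)$. Hence $\m_vJ_{G_v}\subseteq J_G$. The sum of the two ideals is $J_{G_v\setminus v}+\m_v$, so (2) gives $\rho(G)\leq\max\{\rho(G_v)+1,\rho(G\setminus v)\}$.
\item \cite[Theorem 3.7]{MS} If $\{i,j\}\notin E(G)$, then $J_G:f_{ij}$ is generated by $J_{G_i}$, $J_{G_j}$ and the monomials $y_{i_1}\cdots y_{i_t}x_{i_{t+1}}\cdots x_{i_l}$, where $i,i_1,\dots,i_l,j$ is a path in $G$ and $0\leq t\leq l$.
\item Every initial ideal of $J_G$ is squarefree by \cite{CDG}. It therefore has the same regularity as $J_G$ by \cite{CV}.
\end{enumerate}
We also use that $\rho(K_l)=1$ for $l\geq2$, that a path with $l$ edges has $\rho=l$, that $\rho(C_l)=l-2$, \cite[Corollary 16]{ZZ}, and that $\rho$ is additive over components.
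\end{obs}

\begin{notation}\label{setup}
An \emph{ordered forest} is a forest with a root in each component and a linear order on the children of each vertex. A \emph{thickening} of it is obtained by choosing an initial segment of the children of each vertex and making that segment a clique. A thickening is a block graph. Vertices of degree at most one in the forest are simplicial in it.

If $G$ is a forest, we put $F=G$. If $G\in\U$, we label its cycle $1,2,\dots,k$ with $\deg_G(1)=2$, and we put
\[e=\{1,k\},\qquad F=G\setminus e,\qquad\af=\m_2\cdots\m_{k-1}.\]
In both cases we make $F$ an ordered forest, with $k$ as a root in the second case. We list the edges of $F$ so that, for each $v$, the edges from $v$ to its children come in the given order and precede the edge from $v$ to its parent. If $G\in\U$, then $e$ is listed last.
\end{notation}

Orderings adapted to a tree were used in \cite{CD,AK3} to prove that ideals are of linear type.

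\begin{proposition}\label{related}
If $G$ is a forest or $G\in\U$, then its edge binomials, listed as above, form an additive sequence. For each related ideal $V$ there is a thickening $B$ of $F$ such that $V=J_B$ if $G$ is a forest, and
\[V=J_{B+e}\quad\text{or}\quad V=(J_B:f_e)+(f_e)\]
if $G\in\U$. In the latter case, $J_B:f_e=J_{B_k}+\af$ for every thickening $B$.
\end{proposition}
\begin{proof}
Let the $i$-th edge of $F$ join $v$ to its parent $p$, and let $F^i$ be the spanning subgraph formed by the earlier edges. In $F^i$, the vertices $v$ and $p$ lie in different components. The neighbors of $v$ are its children, and the neighbors of $p$ are the children of $p$ preceding $v$. By Observation \ref{facts}(4), $I_i$ is the binomial edge ideal of the graph obtained from $F^i$ by making these two sets cliques.

It follows that $Q_{i,A}=J_{B'}$, where $B'$ arises from $F^i$ by joining some pairs of siblings whose edges to their parent already lie in $F^i$. No new edge meets $v$ or $p$, and the components are unchanged. So Observation \ref{facts}(4) gives $Q_{i,A}:f_{vp}=Q_{i,A}+I_i$. As $Q_{i,A}$ is radical, this ideal equals $Q_{i,A}:f_{vp}^2$. All the cliques added are initial segments, so the proof for forests is complete.

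Let $G\in\U$. At the last index, $Q_{m,A}=J_B$ for a thickening $B$. The vertex $1$ has no children, so it is simplicial in $B$. Every path from $1$ to $k$ in $B$ visits $2,\dots,k-1$, so the monomials in Observation \ref{facts}(4) lie in $\af$. Conversely, modulo the binomials $f_{i,i+1}$, each monomial generator of $\af$ equals one of those attached to the path $1,2,\dots,k$. Thus $J_B:f_e^2=J_B:f_e=J_{B_k}+\af$. Taking $B=F$ gives $I_m=J_{F_k}+\af$. Since $k$ has the same neighbors in $B$ and in $F$, we get $J_B:f_e^2=J_B+I_m$.
\end{proof}

To estimate the regularity of these related ideals, we need two lemmas on arbitrary graphs.

\begin{lemma}\label{twins}
Let $C$ be a set of simplicial vertices of $G$ which all have the same closed neighborhood $N$. Then $\rho(G)\leq\rho(G\setminus C)+1$.
\end{lemma}
\begin{proof}
We use induction on $|C|$, the case $C=\emptyset$ being trivial. Take $w\in C$ and put
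\[L=J_G+(x_w)=J_{G\setminus w}+(x_w)+y_w(x_v:v\in N).\]
Then $\reg(S/L)=\rho(G)$ by Observation \ref{facts}(1). Moreover,
\[L+(y_w)=J_{G\setminus w}+\m_w,\qquad L:y_w=J_{G\setminus C}+(x_v:v\in N).\]
Choose a reverse lexicographic order in which the $x_v$, $v\in N$, are the last variables. Then $\ini(L:y_w)=\ini(J_{G\setminus C})+(x_v:v\in N)$. Adding variables to a monomial ideal does not increase the regularity of the quotient. So Observation \ref{facts}(5) gives $\reg(S/(L:y_w))\leq\rho(G\setminus C)$. Hence $\rho(G)\leq\max\{\rho(G\setminus w),\rho(G\setminus C)+1\}$, and the induction hypothesis applies to $G\setminus w$.
\end{proof}

\begin{lemma}\label{product}
Let $v_1,\dots,v_j$ be distinct vertices of $G$, $j\geq 1$, and $L=J_G+\m_{v_1}\cdots\m_{v_j}$. Then $L=\bigcap_i(J_{G\setminus v_i}+\m_{v_i})$, the initial ideals of $L$ are squarefree, and $\reg(S/L)\leq\rho(G)+j-1$.
\end{lemma}
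\begin{proof}
For $\delta\in\mathbb{N}^n$, we have $L_\delta=S_\delta$ if all $\delta_{v_i}$ are positive, and $L_\delta=(J_G)_\delta$ otherwise. This proves the first assertion and the equality $\ini(L)=\ini(J_G)+\m_{v_1}\cdots\m_{v_j}$. The bound holds for $j=1$ by Observation \ref{facts}(2). For $j>1$, put $\mathfrak{b}=\m_{v_2}\cdots\m_{v_j}$. Then $L=(J_G+\m_{v_1})\cap(J_G+\mathfrak{b})$, and the sum of these two ideals is $J_{G\setminus v_1}+\m_{v_1}+\mathfrak{b}$. The bound follows by induction from the Mayer-Vietoris sequence.
\end{proof}

We now give each vertex $v$ of a rooted forest $F$ a \emph{type} $\tau(v)$ and a weight $\gamma(v)$, working from the leaves to the roots. If $v$ has $n_1$ children of type $1$ and $n_2$ children of type $2$, set
\[
\tau(v)=\begin{cases}0&\text{if }n_2\geq2,\\1&\text{if }n_1+n_2\leq1,\\2&\text{otherwise,}\end{cases}
\qquad
\gamma(v)=\begin{cases}0&\text{if }n_1=n_2=0,\\\max\{1,n_2\}&\text{otherwise.}\end{cases}
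\]
Let $W$ be the set of vertices of type $0$. Deleting $W$ is a rooted variant of the removal of flowers in \cite{MR}.

For $v\notin W$, the weight is $1$ if $v$ has a child outside $W$, and $0$ otherwise. So the value of $\mu$ on a component of $F\setminus W$ is the sum of its weights, plus one if its top vertex has type $2$. The top vertices of type $2$ which are not roots are counted by $\sum_{v\in W}\gamma(v)$. Therefore
\begin{equation}\label{count}
\mu(F\setminus W)=\sum_{v}\gamma(v)+\#\{\text{roots of type }2\}.
\end{equation}

We call an ordered forest \emph{sorted} if, at each vertex, the children of type $2$ come first. We write $F(v)$ for the subtree formed by $v$ and its descendants. The next lemma replaces such a subtree by a clique, inside any larger graph.

\begin{lemma}\label{reduce}
Let $v$ be a vertex of a sorted forest $F$, and let $\Gamma$ be a graph in which the vertices of $F(v)$ induce a thickening of $F(v)$. Suppose that no vertex of $F(v)$ other than $v$ has neighbors outside $F(v)$, and that those of $v$ form a clique $N$, possibly empty. Then
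\[\rho(\Gamma)\leq\rho(\widetilde\Gamma)+\sum_{w\in F(v)}\gamma(w),\]
where $\widetilde\Gamma$ is obtained from $\Gamma\setminus F(v)$ by adding a suitable clique $D$ and all edges between $D$ and $N$. Here $D=\emptyset$ if $\tau(v)=0$, $|D|=1$ if $\tau(v)=1$, and $|D|\geq2$ if $\tau(v)=2$.
\end{lemma}
\begin{proof}
By induction on $|F(v)|$, we may apply the lemma to the children of $v$ one after another. Indeed, the outer neighbors of a child are $v$ and, if the child is in the chosen segment, the other members of the segment or the cliques which have replaced them.

We reach a graph $\Gamma'$ in which the proper descendants of $v$ are replaced by disjoint nonempty cliques $D_1,\dots,D_j$. Each is completely joined to $v$ and has no other outside neighbor. Let $h$ be the number of these cliques with at least two vertices. Such a clique comes from a child of type $2$ or from the chosen segment. If $v$ has a child of type $2$, then every nonempty initial segment contains one. Hence $h\leq\gamma(v)$. It remains to prove $\rho(\Gamma')\leq\rho(\widetilde\Gamma)+\gamma(v)$.

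If $\tau(v)=1$, then $j=\gamma(v)\leq1$. We take $D=\{v\}$ and use Lemma \ref{twins}.

Otherwise put $\Gamma^0=\Gamma\setminus F(v)$. The graph $\Gamma'_v$ is $\Gamma^0$ with the clique $\{v\}\cup D_1\cup\dots\cup D_j$ joined to $N$. Observation \ref{facts} and Lemma \ref{twins} give
\[\rho(\Gamma')\leq\max\{\rho(\Gamma'_v)+1,\ \rho(\Gamma^0)+h\},\qquad\rho(\Gamma^0)\leq\rho(\Gamma'_v)\leq\rho(\Gamma^0)+1.\]
If $\tau(v)=2$, then $\gamma(v)=1$ and we take $\widetilde\Gamma=\Gamma'_v$. If $\tau(v)=0$, then $\gamma(v)\geq2$ and we take $\widetilde\Gamma=\Gamma^0$.
\end{proof}

Applying the lemma at the roots and using \eqref{count}, we obtain:

\begin{corollary}\label{thick}
If $B$ is a thickening of a sorted forest $F$, then $\rho(B)\leq\mu(F\setminus W)\leq r(F)$.
\end{corollary}

For $G\in\U$, let $T$ be the forest obtained from $F$ by adding a new root $0$ whose only child is $k$. Thus $G$ is recovered from $T$ by identifying the pendant vertices $0$ and $1$. For every $Y\subseteq V(G)\setminus\{1\}$ we have
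\begin{equation}\label{split}
\mu(T\setminus Y)=\mu(G\setminus Y).
\end{equation}
Indeed, if $2,k\notin Y$, then the identification creates one vertex of degree two and lowers the number of tree components with an edge by one. Otherwise it only removes an isolated vertex.

\begin{proposition}\label{cycle}
Let $G\in\U$ and let $F$ be sorted. Then $\rho(B+e)\leq r(G)$ for every thickening $B$ of $F$.
\end{proposition}
\begin{proof}
Let $W_0$ be the set of vertices of type $0$ off the cycle, and put $G'=G\setminus W_0$. Let $\kappa$ be the sum of the weights of the vertices off the cycle, plus the number of roots of type $2$ other than $k$. The count leading to \eqref{count} gives $\mu(G')=\kappa+k$.

To \emph{reduce} a graph will mean to apply Lemma \ref{reduce} at each off-cycle child of a cycle vertex, and to discard the components not meeting the cycle. By Lemma \ref{reduce}, applied also at the roots of those components, this lowers $\rho$ by at most $\kappa$. We call a cycle vertex \emph{active} if it has degree at least $3$ in $G'$.

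\smallskip\noindent\emph{Case 1: no vertex is active.} Then $B+e$ reduces to $C_k$, so that
\[\rho(B+e)\leq\kappa+k-2=\mu(G'\setminus1)\leq r(G).\]

\smallskip\noindent\emph{Case 2: exactly one vertex $a$ is active.} The vertices $1,\dots,a-1$ have type $1$. Let $h$ be the number of children of $a$ of type $2$. The graph $B+e$ reduces to a graph $\Gamma$ consisting of $C_k$ and some disjoint cliques joined to $a$, one of which may be joined to $a-1$ as well.

If one is joined to $a-1$, then the segment chosen at $a$ contains all children of type $2$, and the other cliques are single vertices. If none is, then at most $\max\{1,h\}$ of the cliques have an edge. Using Lemma \ref{twins} in the first situation, we get $\rho(\Gamma\setminus a)\leq k-2+\max\{1,h\}$.

Next, $\rho(\Gamma_a)\leq k-2$. For $k=3$, this holds because $\Gamma_a$ is complete. For $k\geq4$, it follows from Lemma \ref{twins}, since deleting $a$ and its off-cycle neighbors from $\Gamma_a$ leaves $C_{k-1}$. By Observation \ref{facts}(3),
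\[\rho(B+e)\leq\kappa+k-2+\max\{1,h\}.\]
The right side equals $\mu(G'\setminus a)$ if $h\geq1$, and $\mu(G'\setminus\{a-1\})$ if $h=0$. Both graphs are forests.

\smallskip\noindent\emph{Case 3: at least two vertices are active.} Now $G'$ is admissible, so $\kappa+k\leq r(G)$. The graph $G\setminus W$ is a forest or equals $G'$, so it is admissible too. The forests $T$ and $F$ have the same set $W$, and $1\notin W$. By Corollary \ref{thick} and \eqref{split}, every thickening of $T$ has $\rho\leq r(G)$. This applies to $B+\{0,k\}$ and $B_k+\{0,k\}$. Since $f_{0k}$ is regular modulo $J_{B_k}$ by Observation \ref{facts}(4), we get
\[\rho(B)\leq r(G),\qquad\rho(B_k)\leq r(G)-1.\]
In view of the exact sequence
\begin{equation}\label{colon}
0\longrightarrow[S/(J_B:f_e)](-2)\longrightarrow S/J_B\longrightarrow S/J_{B+e}\longrightarrow0,
\end{equation}
it is enough to show that $\reg(S/(J_{B_k}+\af))\leq r(G)-1$.

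Let $\Gamma=(\cdots((B_k)_2)_3\cdots)_{k-1}$. In $\Gamma$ the cycle vertices and their children form a clique. So $\Gamma$ reduces to a complete graph, and $\rho(\Gamma)\leq\kappa+1$. By Lemma \ref{product},
\[\reg(S/(J_\Gamma+\af))\leq\kappa+k-2<r(G).\]
Observation \ref{facts}(3) gives $\af J_\Gamma\subseteq J_{B_k}$. As $J_{B_k}$ is radical, it follows that $(J_{B_k}+\af)\cap J_\Gamma=J_{B_k}$. The required bound now comes from the exact sequence
\[0\longrightarrow S/J_{B_k}\longrightarrow S/(J_{B_k}+\af)\oplus S/J_\Gamma\longrightarrow S/(J_\Gamma+\af)\longrightarrow0.\qedhere\]
\end{proof}

\begin{theorem}\label{upper}
If $G$ is a forest or $G\in\U$, then $\reg(S/J_G^s)\leq2(s-1)+r(G)$ for all $s\geq1$.
\end{theorem}
\begin{proof}
Take $F$ sorted. By Theorem \ref{filtration}, it suffices to show $\reg(S/V)\leq r(G)$ for the ideals $V$ of Proposition \ref{related}. Corollary \ref{thick} and Proposition \ref{cycle} leave only $V=(J_B:f_e)+(f_e)$. Since $f_e$ is regular modulo $J_B:f_e$, the sequence \eqref{colon} gives
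\[\reg(S/V)=\reg(S/(J_B:f_e))+1\leq\max\{\rho(B)-1,\rho(B+e)\},\]
as in \cite[Proposition 2.10]{JKS}. By Lemma \ref{twins}, $\rho(B)-1\leq\rho(B\setminus1)\leq\rho(B+e)$. Hence $\reg(S/V)\leq\rho(B+e)\leq r(G)$.
\end{proof}

We turn to the lower bound. The first step describes the effect of a pendant edge.

\begin{lemma}\label{pendant}
Let $G$ be a forest or a member of $\U$, and let $\deg_G(v)\leq1$. Let $G^+$ be obtained by joining $v$ to a new vertex $w$, and put $S^+=S[x_w,y_w]$. Then for all $s\geq 1$,
\[\reg(S^+/J_{G^+}^s)\geq\reg(J_G^{s-1}/J_G^s)+1.\]
\end{lemma}
\begin{proof}
The vertex $v$ is simplicial in all the graphs occurring in Proposition \ref{related}. By Observation \ref{facts}(1) and Lemma \ref{product}, $x_v$ is regular modulo each related ideal. Hence it is regular on $S/J_G^s$.

Grade $S^+$ by the degree in $x_w,y_w$, and let $M=J_{G^+}^s/J_G^sS^+$. Then $M_0=0$, and multiplication by $f_{vw}$ gives an isomorphism $[J_G^{s-1}/J_G^s](-2)\cong M_1$ of graded $S$-modules. The Koszul complex shows that $\Tor_i^{S^+}(M,\K)_1=\Tor_i^S(M_1,\K)$. The modules $\Tor_i^{S^+}(S^+/J_G^sS^+,\K)$ are concentrated in degree $0$ for this grading. Therefore
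\[\Tor^{S^+}_{i+1}(S^+/J_{G^+}^s,\K)_1\cong\Tor_i^S(J_G^{s-1}/J_G^s,\K)(-2),\]
and the inequality follows.
\end{proof}

The second step treats the smallest admissible graphs with a cycle. When the two pendant edges are attached at adjacent vertices, the result is due to Shen and Zhu, \cite{SZ}.

\begin{proposition}\label{whiskers}
Let $G$ be obtained from $C_k$ by attaching one pendant edge at each of two distinct vertices. Then $\reg(S/J_G^s)\geq2(s-1)+k$ for all $s\geq2$.
\end{proposition}
\begin{proof}
Let the pendant edges be $\{a,a'\}$ and $\{b,b'\}$, where $2\leq a<b\leq k$. Order $F$ so that $a$ is the first child of $a+1$. If $A$ consists of the index of the edge $\{a,a+1\}$, then $V_A=J_\Gamma$ with $\Gamma=G+\{a-1,a'\}$. Let $\m$ be the homogeneous maximal ideal of $S$, and put
\[\delta=-\varepsilon_{a'}-\varepsilon_{b'},\qquad\delta'=\delta+(s-1)(\varepsilon_a+\varepsilon_{a+1}).\]

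Each related ideal $V$ has a squarefree initial ideal, by Observation \ref{facts}(5) and Lemma \ref{product}. By Hochster's formula and semicontinuity, $H^i_\m(S/V)$ vanishes in every multidegree having a positive coordinate. So the factor indexed by $\alpha$ in Corollary \ref{additive} has no local cohomology in degree $\delta'$ unless $\deg u^\alpha$ is at least $s-1$ at both $a$ and $a+1$. As $|\alpha|\leq s-1$, this forces $u^\alpha=f_{a,a+1}^{s-1}$. Hence
\[H^i_\m(S/J_G^s)_{\delta'}\cong H^i_\m(S/J_\Gamma)_\delta\quad\text{for all }i.\]
The total degree of $\delta'$ is $2s-4$, so it suffices to show that $H^{k+2}_\m(S/J_\Gamma)_\delta\neq0$.

For $Z\subseteq V(\Gamma)$, let $X_Z\subseteq\operatorname{Spec}(S/J_\Gamma)$ be the open set where $(x_v,y_v)\neq(0,0)$ for all $v\in Z$. Grouping the variables in pairs in the \v{C}ech complex gives a spectral sequence
\[E_1^{p,q}=\bigoplus_{|Z|=p}H^q(X_Z,\mathcal{O})_\delta\ \Longrightarrow\ H^{p+q}_\m(S/J_\Gamma)_\delta.\]
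The summand of $Z$ is zero unless $a',b'\in Z$. In that case the variables of the vertices outside $Z$ do not occur in degree $\delta$, so we may replace $\Gamma$ by the induced subgraph $\Gamma[Z]$. Its edge binomials define in $(\mathbb{P}^1)^Z$ a product of diagonals, with one copy of $\mathbb{P}^1$ for each component $C$ of $\Gamma[Z]$. The summand is $H^q$ of the line bundle of degrees $(\sum_{v\in C}\delta_v)_C$ on this product.

If $a'$ and $b'$ lie in different components, then a factor $\mathcal{O}(-1)$ occurs and all cohomology vanishes. Otherwise the only cohomology is $H^1(\mathbb{P}^1,\mathcal{O}(-2))=\K$, in degree $q=1$, and it restricts isomorphically to the summand of $Z=V(\Gamma)$. This happens exactly when $Z$ contains one of the sets
\[P_1=\{a',a,a+1,\dots,b,b'\},\qquad P_2=\{a',a-1,\dots,1,k,\dots,b,b'\}.\]

For $P\subseteq V(\Gamma)$, let $\mathcal{C}(P)$ be the part of the augmented cochain complex of the simplex on $V(\Gamma)$ spanned by the sets $Z\supseteq P$, with $Z$ placed in degree $|Z|$. It is acyclic unless $P=V(\Gamma)$. The only nonzero row of $E_1$ is $E_1^{\bullet,1}=\mathcal{C}(P_1)+\mathcal{C}(P_2)$. Now $1\notin P_1$, $a\notin P_2$ and $P_1\cup P_2=V(\Gamma)$. So both summands are acyclic, and their intersection is $\K$ in degree $k+2$. It follows that $E_2^{k+1,1}=\K$, and hence $H^{k+2}_\m(S/J_\Gamma)_\delta=\K$.
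\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Theorem 1.1]{EHH}, $\depth(S/J_B)=n+c$ for every block graph $B$ on $[n]$ with $c$ components. If $G$ is a forest, then all factors in the filtration of $S/J_G^s$ have this depth, and so does $S/J_G^s$.

By Theorem \ref{upper}, it remains to prove $\reg(S/J_G^s)\geq2(s-1)+r(G)$. We fix $s$ and use induction on $n$. If a proper admissible induced subgraph $H$ has $\mu(H)=r(G)$, then we conclude by induction and Observation \ref{facts}(2). So assume that $G$ is admissible, that $\mu(G)=r(G)$, and that $\mu$ is smaller on all proper admissible induced subgraphs. In particular, $G$ has no isolated vertex. If $G$ is a single edge, then $\reg(S/J_G^s)=2s-1$, as required. Assume that it has at least two edges.

Suppose that $H=G\setminus w$ is admissible for some pendant vertex $w$. Since $\mu(H)<\mu(G)$, the neighbor of $w$ has degree at most one in $H$, and $r(H)=\mu(H)=r(G)-1$. By induction, $\reg(S/J_H^s)=2(s-1)+r(H)$. By Theorem \ref{upper}, the module $S/J_H^{s-1}$ is zero or has smaller regularity. Hence $\reg(J_H^{s-1}/J_H^s)\geq2(s-1)+r(H)$, and Lemma \ref{pendant} gives the result.

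If there is no such $w$, then $G\in\U$ and the deletion of any pendant vertex destroys admissibility. So $G$ is a cycle $C_k$ with one pendant edge at each of two vertices, and $r(G)=k$. This case is Proposition \ref{whiskers}.
\end{proof}

For a forest, Theorem \ref{main} and Corollary \ref{thick} give $r(G)=\mu(G\setminus W)$, so one pass from the leaves to the roots computes the regularity of all powers. Theorem \ref{main} and Observation \ref{facts}(2) also yield the following bound. The case where $H$ is a path is \cite[Corollary 3.4]{JKS}.

\begin{corollary}\label{lower}
Let $G$ be any graph, and let $H$ be an induced forest of $G$ with an edge. Then $\reg(S/J_G^s)\geq2(s-1)+\mu(H)$ for all $s\geq1$. In particular, $\reg(S/J_G^s)\geq2s+\iv(G)-1$ for every tree $G$ with an edge.
\end{corollary}

\begin{example}\label{claws}
Let $G$ be the tree whose root has $t\geq3$ children, each having two pendant children. The children of the root have type $2$, so $W$ consists of the root and $r(G)=2t$. Hence $\reg(S/J_G^s)=2s+2t-2$. This exceeds by $t-2$ the value $2s+\iv(G)-1$ taken on the trees of \cite{AK1}.

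The edge binomials of $G$ are weak quadratic, but they are not a quadratic sequence for any partial order. Indeed, their multidegrees are linearly independent, so they are algebraically independent quadrics. Thus $u_\lambda U_\Theta\subseteq U_\Sigma U$ with $\lambda\notin\Sigma$ forces $\Theta\subseteq\Sigma$. A quadratic sequence would then satisfy $(U_\Sigma:u_\lambda)\cap U=U_\Sigma$ along any linear extension, and so would be a $d$-sequence by \cite{Cos}. By \cite[Theorem 1.1]{AK1}, this is impossible for a tree with three vertices of degree at least $3$.
\end{example}

\begin{remark}\label{net}
Neither hypothesis in Theorem \ref{main}(2) can be dropped. For $C_4$ with pendant edges at two adjacent vertices, $r(G)=4$ and $\rho(G)=3$, \cite[Proposition 3.13]{JKS}. For the triangle with a pendant edge at every vertex, $r(G)=3$, while $\reg(S/J_G^s)=2(s-1)+4$ by \cite{SZ}.
\end{remark}

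\begin{question}
Let $G$ be a unicyclic graph which is not in $\U$. Is $\reg(S/J_G^s)\leq2(s-1)+r(G)+1$ for all $s\geq1$?
\end{question}

\section{Regularity of powers of parity binomial edge ideals}
In this section $\operatorname{char}\K\neq2$. We show that an odd cycle can be cut open at a vertex of degree two without changing the Betti numbers of any power.

\begin{lemma}\label{regular}
Let $v\neq w$ be simplicial vertices of a graph $\Gamma$. Then $x_v-x_w,\ y_v+y_w$ is a regular sequence on $M=S/J_\Gamma$.
\end{lemma}
\begin{proof}
As the two elements are homogeneous, it suffices to show that $\depth M_{\mathfrak{p}}\geq2$ for each prime $\mathfrak{p}\supseteq J_\Gamma$ containing them.

Suppose first that $\mathfrak{p}\supseteq\m_v+\m_w$. Label the vertices so that $v$ is first and $w$ is last. By \cite[Theorem 2.1]{HHHKR}, each minimal generator of the lexicographic initial ideal of $J_\Gamma$ is $x_iy_j$, $i<j$, times variables belonging to interior vertices of an induced path. Such vertices are not simplicial. So $y_v$ and $x_w$ divide no minimal generator. They form a regular sequence on $S/\ini(J_\Gamma)$, and hence on $M$ and on $M_{\mathfrak p}$.

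Otherwise $x_v,x_w\notin\mathfrak{p}$ or $y_v,y_w\notin\mathfrak{p}$. We treat the first case; the second is the same, with $y_v+y_w$ in place of $x_v-x_w$. The element
\[g=x_vy_w+x_wy_v=y_w(x_v-x_w)+x_w(y_v+y_w)\]
lies in $\mathfrak{p}$. A minimal prime of $J_\Gamma$ as in Observation \ref{facts}(1) vanishes at the point with $x_i=y_i=0$ for $i\in Y$ and $x_i=y_i=1$ for $i\notin Y$. There $g=2\neq0$. So $g$ is regular on $M$. Since $g$ is multihomogeneous, $(M/gM)_{x_vx_w}$ is a Laurent polynomial ring in $x_v,x_w$ over its part of degree zero at $v$ and $w$. Thus $x_v-x_w$ is regular on it, and $g,\ x_v-x_w$ is a regular sequence on $M_{\mathfrak{p}}$.
\end{proof}

\begin{theorem}\label{betti}
Let $G\in\U$ have odd girth. Let $T$ be the forest in \eqref{split}, and put $S_T=S[x_0,y_0]$. Then $\beta_{i,j}(S/\I_G^s)=\beta_{i,j}(S_T/J_T^s)$ for all $i,j$ and all $s\geq1$.
\end{theorem}
\begin{proof}
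The substitution $x_i\mapsto x_i+y_i$, $y_i\mapsto x_i-y_i$ carries $\I_G$ to $\Pi=(x_iy_j+x_jy_i:\{i,j\}\in E(G))$. Choose a proper coloring $\chi:V(T)\to\{1,-1\}$. The vertices $0$ and $1$ are at odd distance $k$ in $T$, so $\chi(0)=-\chi(1)$. Define $S_T\to S$ by $x_i\mapsto x_i$ and $y_i\mapsto\chi(i)y_i$ for $i\geq1$, together with $x_0\mapsto x_1$ and $y_0\mapsto\chi(0)y_1$. This surjection has kernel $(x_0-x_1,y_0+y_1)$, and it maps $J_T^s$ onto $\Pi^s$.

By Proposition \ref{related}, $S_T/J_T^s$ is filtered by shifts of the rings $S_T/J_B$, where $B$ is a thickening of $T$. The vertices $0$ and $1$ are simplicial in each $B$. By Lemma \ref{regular}, the linear forms $x_0-x_1,\ y_0+y_1$ are a regular sequence on every factor, and hence on $S_T/J_T^s$. Reduction modulo them therefore preserves the graded Betti numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parity}]
By Theorems \ref{betti} and \ref{main}, $\reg(S/\I_G^s)=2(s-1)+r(T)$. Adding a vertex of degree at most one never lowers $\mu$. So $r(T)$ is attained on an induced subgraph containing $0$ and $1$, and by \eqref{split} it equals $\mu(H)$ for an induced subgraph $H$ of $G$. Conversely, let $H$ be any induced subgraph of $G$. If $1\in V(H)$, then $\mu(H)\leq r(T)$ by \eqref{split}. If not, then $H$ is an induced subgraph of $T$, and the same inequality holds.
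\end{proof}

\begin{thebibliography}{99}
\bibitem{AK1} M. Amalore Nambi and N. Kumar, \emph{$d$-sequence edge binomials, and regularity of powers of binomial edge ideals of trees}, arXiv:2209.07218.
\bibitem{AK2} M. Amalore Nambi and N. Kumar, \emph{Regularity of powers of $d$-sequence (parity) binomial edge ideals of unicycle graphs}, arXiv:2209.12182.
\bibitem{AK3} M. Amalore Nambi and N. Kumar, \emph{On conjecture of binomial edge ideals of linear type}, arXiv:2406.05960.
\bibitem{AS} M. Amalore Nambi and S. Selvaraja, \emph{Symbolic powers of binomial edge ideals via $d$-sequences}, arXiv:2612.04627.
\bibitem{BMS} D. Bolognini, A. Macchia and F. Strazzanti, \emph{Binomial edge ideals of bipartite graphs}, European J. Combin. 70 (2018).
\bibitem{CD} A. Conca and E. De Negri, \emph{$M$-sequences, graph ideals, and ladder ideals of linear type}, J. Algebra 211 (1999).
\bibitem{CDG} A. Conca, E. De Negri and E. Gorla, \emph{Cartwright-Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra 2 (2018).
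\bibitem{CV} A. Conca and M. Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. 221 (2020).
\bibitem{Cos} D. L. Costa, \emph{Sequences of linear type}, J. Algebra 94 (1985).
\bibitem{CHT} S. D. Cutkosky, J. Herzog and N. V. Trung, \emph{Asymptotic behaviour of the Castelnuovo-Mumford regularity}, Compositio Math. 118 (1999).
\bibitem{EHH} V. Ene, J. Herzog and T. Hibi, \emph{Cohen-Macaulay binomial edge ideals}, Nagoya Math. J. 204 (2011).
\bibitem{ERT} V. Ene, G. Rinaldo and N. Terai, \emph{Powers of binomial edge ideals with quadratic Gr\"obner bases}, Nagoya Math. J. 246 (2022).
\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle and J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. 45 (2010).
\bibitem{HRT} J. Herzog, G. Restuccia and Z. Tang, \emph{$s$-sequences and symmetric algebras}, Manuscripta Math. 104 (2001).
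\bibitem{Hun} C. Huneke, \emph{The theory of $d$-sequences and powers of ideals}, Adv. in Math. 46 (1982).
\bibitem{JKS} A. V. Jayanthan, A. Kumar and R. Sarkar, \emph{Regularity of powers of quadratic sequences with applications to binomial ideals}, J. Algebra 564 (2020), arXiv:1910.01817.
\bibitem{KSW} T. Kahle, C. Sarmiento and T. Windisch, \emph{Parity binomial edge ideals}, J. Algebraic Combin. 44 (2016).
\bibitem{Kod} V. Kodiyalam, \emph{Asymptotic behaviour of Castelnuovo-Mumford regularity}, Proc. Amer. Math. Soc. 128 (2000).
\bibitem{LaC} A. LaClair, \emph{Combinatorics of Castelnuovo-Mumford regularity of binomial edge ideals}, Electron. J. Combin. 32 (2025), P3.31.
\bibitem{MR} C. Mascia and G. Rinaldo, \emph{Krull dimension and regularity of binomial edge ideals of block graphs}, arXiv:1803.01239.
\bibitem{MS} F. Mohammadi and L. Sharifan, \emph{Hilbert function of binomial edge ideals}, Comm. Algebra 42 (2014).
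\bibitem{Oht} M. Ohtani, \emph{Graphs and ideals generated by some $2$-minors}, Comm. Algebra 39 (2011).
\bibitem{Rag} K. N. Raghavan, \emph{Powers of ideals generated by quadratic sequences}, Trans. Amer. Math. Soc. 343 (1994).
\bibitem{SZ} Y.-H. Shen and G. Zhu, \emph{Regularity of powers of (parity) binomial edge ideals}, arXiv:2111.14175.
\bibitem{ZZ} S. Zafar and Z. Zahid, \emph{On the Betti numbers of some classes of binomial edge ideals}, Electron. J. Combin. 20 (2013).
\end{thebibliography}
\end{document}
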